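\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ao}{\mathcal A_{\mathrm{odd}}}
\newcommand{\Ae}{\mathcal A_{\mathrm{ev}}}
\newcommand{\bP}{\mathbf\Phi}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

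\title[Scattering for wave Klein-Gordon systems]{Large scattering data and asymptotic completeness for wave Klein-Gordon systems with arbitrarily slow power decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We develop the scattering theory of the semilinear and quasilinear wave-Klein-Gordon models in three space dimensions, for smooth solutions whose wave component decays like $(t+r)^{-\gamma}$ with any $\gamma>0$. We first prove that small initial data give global solutions, and we find their asymptotics. We then prove that scattering data of any size are attained by exactly one solution near infinity. The two theorems use the same function spaces, and near zero the two constructions are inverse to each other. This removes the smallness assumption from the scattering theorem of Chen and Lindblad, adds uniqueness, and extends their range $\alpha<1/6$ for the radiation field to $\alpha<2$. We also show that scattering from infinity fails at $\gamma=0$.
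\end{abstract}

\maketitle

\section{Introduction}

\subsection{The systems}
Let $\Box=-\pa_t^2+\triangle_x$ on $\RR^{1+3}$. We consider real solutions of
\begin{equation}\label{system}
-\Box u=f(\phi):=(\pa_t\phi)^2+\phi^2,\qquad -\Box\phi+\phi=uD\phi,\qquad D:=\kappa+H^{\alpha\beta}\pa_\alpha\pa_\beta,
\end{equation}
where $\kappa$ and $H^{\alpha\beta}=H^{\beta\alpha}$ are real constants. The cases $\kappa=1$, $H=0$ and $\kappa=0$ are the semilinear and quasilinear models of the Einstein-Klein-Gordon equations studied in \cite{CL}. With $g_u=\mathrm{diag}(-1,1,1,1)+uH$, the second equation is
\[
P_u\phi=0,\qquad P_u:=-g_u^{\alpha\beta}\pa_\alpha\pa_\beta+1-\kappa u .
\]

Chen and Lindblad \cite{CL} found the asymptotics of solutions with small, compactly supported data. They also constructed a solution from a small Klein-Gordon amplitude and a small radiation field $F(q,\omega)$, provided that $F$ approaches specified limits as $q\to\pm\infty$ at the rate $\jb q^{-1+\alpha}$ with $\alpha<1/6$. We ask whether these restrictions are needed, whether the solution is unique, and whether the forward and backward problems can be solved in the same spaces.

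Let $S^m$ be the space of smooth functions with $|\pa^JF|\le C_J\jb x^{m-|J|}$, and let $\mathscr S$ be the Schwartz space on $\RR^3$. The initial data $(u,\pa_tu,\phi,\pa_t\phi)|_{t=0}$ will belong to the Fr\'echet space
\[
\cD^\gamma=S^{-\gamma}\times S^{-1-\gamma}\times\mathscr S\times\mathscr S .
\]
Let $\cW^\gamma$ be the space of solutions of $\Box u=0$ with data in $S^{-\gamma}\times S^{-1-\gamma}$. These spaces grow as $\gamma$ decreases, and we fix $0<\gamma<1$. For $\gamma\le1/2$ the energy of the wave can be infinite.

We next describe the asymptotic profiles. Put $r=|x|$ and
\[
\tau=2t+\jb x,\qquad \nu=\frac{1+(t-r)_+}{\tau},\qquad \rho=\sqrt{t^2-r^2},\qquad p=\frac x\rho,\qquad \lambda=\jb p=\frac t\rho,
\]
the last three for $t>r$. We write $F=O^*(\tau^m)$ if $|F|\le C_K\tau^m\nu^K$ for every $K$. Fix a smooth cutoff $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $\zeta=1-\chi(\rho/2)$, extended by zero to $t\le r$.

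A complex amplitude $a\in\mathscr S$ defines the source $f_C=2\zeta\rho^{-3}(1+\lambda^2)|a(p)|^2$. Let $u_C$ be the advanced solution of $-\Box u_C=f_C$. For $\rho\ge2$ it is homogeneous:
\begin{equation}\label{U}
u_C=\frac{U(p)}\rho,\qquad U(p)=\frac1{2\pi}\int_{\RR^3}\frac{(1+\lambda'^2)|a(p')|^2}{\sqrt{(\lambda\lambda'-p\cdot p')^2-1}}\,\frac{dp'}{\lambda'} .
\end{equation}
A free wave $u\in\cW^\gamma$ defines a phase $\theta[u]:=\theta_n$ on $\{\rho\ge1\}$, where $n=\lceil1/\gamma\rceil$ and
\begin{equation}\label{theta}
\theta_0=\rho,\qquad \theta_{j+1}=\theta_j+\frac12\int_1^\rho\cN_u(\theta_j)\,d\rho,\qquad \cN_u(\theta):=g_u(d\theta,d\theta)+1-\kappa u .
\end{equation}
The integrals are taken with $p$ fixed. The first step is $\theta_1=\rho+\frac h2\int_1^\rho u\,d\rho$, where
\[
h=h(p):=H(d\rho,d\rho)-\kappa .
\]
For $(a,u_+)\in\mathscr S\times\cW^\gamma$ we set
\begin{equation}\label{profile}
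\Theta=\theta[u_+]+\tfrac12hU\ln\rho,\qquad \psi=\zeta\rho^{-3/2}e^{i\Theta}a(p),\qquad \phi_0=2\re\psi .
\end{equation}

\begin{definition}
A smooth solution of \eqref{system} \emph{has scattering data} $(a,u_+)$ if there are $\delta>0$ and $T$ such that, for $t\ge T$ and all $J$,
\begin{equation}\label{asym}
\pa^J(u-u_+-u_C)=O(\tau^{-1-\delta}),\qquad \pa^J(\phi-\phi_0)=O^*(\tau^{-3/2-\delta}).
\end{equation}
\end{definition}

\begin{theorem}[Asymptotic behavior]\label{thmA}
Let $0<\gamma<1$. There is a neighborhood $\mathcal U$ of zero in $\cD^\gamma$ such that the solution of \eqref{system} with initial data in $\mathcal U$ is smooth for all $t\ge0$ and has scattering data in $\mathscr S\times\cW^\gamma$.
\end{theorem}

\begin{theorem}[Scattering from infinity]\label{thmB}
Let $0<\gamma<1$, and let $(a,u_+)\in\mathscr S\times\cW^\gamma$ be of any size.
\begin{enumerate}
\item For some $T$ there is a solution of \eqref{system} on $\{t\ge T\}$ with scattering data $(a,u_+)$. It satisfies \eqref{asym} for every $\delta<\gamma$.
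\item Any two solutions with these scattering data coincide for large $t$.
\item Let $\mathcal U'$ be a neighborhood of zero in $\cD^\gamma$. If $(a,u_+)$ is sufficiently close to zero, then we can take $T=0$, and the initial data of the solution lie in $\mathcal U'$.
\end{enumerate}
\end{theorem}

\begin{cor}[Completeness]\label{corC}
The map from initial data in $\mathcal U$ to scattering data is well defined and injective, and its range contains a neighborhood of zero in $\mathscr S\times\cW^\gamma$. Small scattering data at $t=-\infty$ determine a solution on all of $\RR^{1+3}$, which has scattering data in the same space at $t=+\infty$.
\end{cor}

To compare with \cite{CL}, we restate existence in terms of the radiation field. Their amplitudes are $a_+=a$ and $a_-=\bar a$, as functions of $y=x/t=p/\lambda$. Let $A(\omega)$ be the limit of $\lambda U(p)$ as $p\to\infty$ in the direction $\omega\in\mathbb S^2$.

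\begin{cor}\label{corF}
Let $a\in\mathscr S$ and $0<\alpha<2$. Suppose that $F$ is smooth and real, and that
\begin{equation}\label{F}
|\pa_q^{k}\pa_\omega^I\,\pa_qF(q,\omega)|\le C_{k,I}\jb q^{-2+\alpha-k}\qquad\text{for all }k,I .
\end{equation}
Then \eqref{system} has a solution for large $t$ with amplitude $a$ such that $r\pa_tu(r-q,r\omega)\to-\pa_qF(q,\omega)$ as $r\to\infty$. If $\alpha<1$ and $F(-\infty,\omega)=A(\omega)$, then there is a solution with $ru(r-q,r\omega)\to F(q,\omega)$ such that, for $t-r>4$,
\[
u=\frac{U}{\rho}+O\big(t^{-1}(t-r)^{-1+\alpha}\big),\qquad
\phi=2\re\big(\rho^{-3/2}e^{i\rho+\frac i2hU\ln\rho}a\big)+O(t^{-5/2+\alpha}).
\]
\end{cor}

Thus the form of the asymptotics in \cite{CL} persists for all $\alpha<1$, with no smallness and no condition on $F(+\infty,\omega)$. For $1\le\alpha<2$ the free wave enters the phase through \eqref{theta}. The range $\gamma>0$ in Theorem \ref{thmB} cannot be enlarged.

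\begin{prop}\label{propE}
Let $\kappa=1$ and $H=0$. There are arbitrarily small $u_+\in\cW^0$ with the following property. If a solution for large $t$ satisfies $\pa(u-u_+)=O(\tau^{-1-\delta})$ with $\delta>0$, and $\pa^J\phi=O^*(\tau^{-3/2})$ for $|J|\le2$, then $\int^\infty\|\phi(t)\|_{L^2}^2\,dt/t<\infty$.
\end{prop}

In contrast, the $L^2$ norm of a profile $\phi_0$ with $a\neq0$ is bounded below for large $t$.

\begin{remark}
In one respect our hypotheses are stronger than those of \cite{CL,IP,O}. Our data are $C^\infty$ and the Klein-Gordon data decay rapidly, while those papers use finitely many weighted derivatives. Smallness, where we assume it, involves only finitely many seminorms, but we do not count them. For large scattering data we do not claim that the solution extends back to $t=0$.
\end{remark}

Global existence for the model goes back to LeFloch-Ma \cite{LM1} and Wang (see \cite{W}), building on the hyperboloidal method of Klainerman \cite{K}. Non-compactly supported data were treated by Ionescu-Pausader \cite{IP}, who also proved modified scattering, and by LeFloch-Ma \cite{LM2}. Ouyang \cite{O} constructed modified wave operators for small data on the Fourier side. The construction in \cite{CL} follows the physical space approach of Lindblad-Schlue \cite{LS}. Chen \cite{C} obtained analogous results for the massive Maxwell-Klein-Gordon system, with $\alpha<1/2$, and Borges \cite{B} for a massive Dirac-wave system. Ma-Wu-Zhang \cite{MWZ} applied the forward analysis of \cite{CL} to the Einstein-Klein-Gordon system. All these results concern small data.

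Large scattering data were treated by Ginibre-Velo for Schr\"odinger fields coupled to waves \cite{GV1}, including uniqueness at infinity \cite{GV2}, and by Dai-Mei-Wei-Yang \cite{DMWY} for the massless Maxwell-Klein-Gordon system. For the stability of Minkowski space with very slow decay, see \cite{S,slow}. We know of no earlier result for \eqref{system} with large scattering data, or with waves decaying at a rate $\gamma\le1/2$.

\subsection{Heuristics for Asymptotics}
A free wave of size $\rho^{-\gamma}$ changes the phase of $\phi$ by about $\rho^{1-\gamma}$, so each Lorentz boost applied to $\phi$ loses this factor. We therefore replace the hyperboloids by level sets of an approximate solution of the eikonal equation. Such phases are classical in long range scattering \cite{H76}, and the level sets are a simple analogue of the intrinsic hyperboloids of \cite{W}. Our phase depends only on the free wave, so it causes no loss of derivatives.

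The new coordinates are useful only where $\lambda\le\rho^\sigma$ with $\sigma$ small. This is enough, because the Sobolev norms of $\phi$ grow slowly, so that the mass keeps the speed of $\phi$ away from the speed of light. Outside this region $\phi$ decays faster than any power. Inside it, powers of $\lambda$ cost only $\rho^{C\sigma}$. We absorb these losses by using the derivative gained in the wave equation. Sharp decay is then recovered from an ordinary differential equation along rays, as in \cite{K,LM1,CL}.

\subsection{Heuristics for Scattering from infinity}
For large data the linearized system has coefficients of size $C/t$ with $C$ large. A backward energy estimate therefore closes only for remainders that decay like $t^{-M}$ with $M\gg C$. The following cancellation gives access to such remainders. A perturbation of the wave changes $\psi$, to leading order, by $i\beta\psi$ with $\beta$ real. This does not change the density $|\psi|^2$, so it does not feed back into the wave. A similar separation of amplitude and phase underlies \cite{GV1,GV2}, and accurate approximate solutions were used for the Maxwell-Dirac system in \cite{FST}.

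We use the cancellation twice. It first gives an approximate solution of infinite order. Then, in a weak form, it shows that two solutions satisfying \eqref{asym} agree to infinite order. The weak form comes from testing against approximate solutions, in the spirit of \cite{IT}.

\section{Notations and preliminaries}

\subsection{Hyperboloidal coordinates}
We write $\pa$ for derivatives in $(t,x)$ and $\nabla$ for derivatives in $x$. In the coordinates $(\rho,p)$,
\[
-\Box=\pa_\rho^2+3\rho^{-1}\pa_\rho-\rho^{-2}\triangle,\qquad dt\,dx=\rho^3\,d\rho\,\frac{dp}\lambda,\qquad g_0(d\rho,dF)=-\pa_\rho F,
\]
where $\triangle$ is the Laplacian of the unit hyperboloid. Its inverse metric is $\delta^{ij}+p^ip^j$, and the boosts $L_i=t\pa_i+x_i\pa_t=\lambda\pa_{p_i}$ commute with $\triangle$.

Let $\cT^m$ be the class of smooth functions on $\{\rho\ge1\}$ such that
\[
|(\rho\pa_\rho)^j\pa_p^IF|\le C\rho^m\lambda^{C},\qquad C=C(j,I).
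\]
Let $\cA^m$ be the class of smooth functions on $\{t\ge0\}$ that are supported in $\{\rho\ge1\}$ and satisfy these bounds with every negative power of $\lambda$. On $\{t\ge0\}$, the notation $F\in S^m$ means $|\pa^JF|\le C_J\tau^{m-|J|}$. In formulas, the name of a class stands for an element of it. Since
\[
\pa_t\rho=\lambda,\qquad \pa_j\rho=-p_j,\qquad \pa_tp=-\lambda p/\rho,\qquad \pa_jp_i=(\delta_{ij}+p_ip_j)/\rho,
\]
the operator $\pa$ lowers the order in each class by one. Also $\cT^m\cA^{m'}\subset\cA^{m+m'}$ and $\cA^m\subset S^m\subset\cT^m$. On $\{\rho\ge1\}$ we have $\lambda^{-2}\lesssim\nu\lesssim\lambda^{-1}$, so there $O^*(\tau^m)$ means $O(\rho^m\lambda^{-K})$ for all $K$.

By \emph{interpolation} we mean the inequality $\|F\|_{C^j}\lesssim\|F\|_{C^0}^{1-j/l}\|F\|_{C^l}^{j/l}$ on a unit ball, or its Sobolev analogue.

\subsection{Vector fields and the wave equation}
Let $Z$ denote the translations, rotations, boosts and the scaling field. The spherical means of $\jb x^{-b}$ are $O(\tau^{-b})$ for $0\le b<2$ and $O(\tau^{-2}\jb{t-r}^{2-b})$ for $b>2$. Since $Z$ preserves $\cW^\gamma$, Kirchhoff's formula gives
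\begin{equation}\label{free}
|Z^Iu|\lesssim\tau^{-\gamma},\qquad |\pa Z^Iu|\lesssim\tau^{-1}\jb{t-r}^{-\gamma},\qquad u\in\cW^\gamma .
\end{equation}
In particular $\cW^\gamma\subset\cT^{-\gamma}$. We also use $\jb{t-r}|\pa w|\lesssim\sum|Zw|$ and the conformal energy estimate \cite[Chapter 6]{H97}:
\begin{equation}\label{conformal}
\sum_{|I|\le1}\|Z^Iw(t)\|_{L^2}\lesssim\|w(0)\|_{L^2}+\|\jb x\pa w(0)\|_{L^2}+\int_0^t\|\tau\Box w\|_{L^2}\,dt' .
\end{equation}

Let $\cR_-F$ be the solution of $-\Box w=F$ with zero data at $t=0$. The advanced solution is
\[
\cR_+F(t,x)=\frac1{4\pi}\int_{\RR^3}F(t+|z|,x+z)\,\frac{dz}{|z|} .
\]

\begin{lemma}\label{lemR}
\begin{enumerate}
\item If $|F|\le\tau^{-3-\mu}$ with $\mu>-1$, then $|\cR_+F|\lesssim\tau^{-1-\mu}$. Hence $\cR_+S^{-3-\mu}\subset S^{-1-\mu}$.
\item If $|w|+|\pa w|=o(\tau^{-1})$ and $\Box w=O(\tau^{-3})$ on $\{t\ge T\}$, then $w=\cR_+(-\Box w)$.
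\item If $|F|\le\tau^{-3-\mu}\nu$ with $\mu\ge0$, then $|\cR_-F|\lesssim\tau^{-1}\jb{t-r}^{-\mu}$.
\item We have $u_C=\cR_+f_C\in S^{-1}$, formula \eqref{U} holds, and $\cR_-f_C=U/\rho+O(\rho^{-2}\lambda^C)$ for $\rho\ge1$. This only uses that $|a|^2\in\mathscr S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\tau(t+|z|,x+z)\ge\tau(t,x)+|z|$, and from the fact that $\cR_+$ commutes with $\pa$. For (2), write the Kirchhoff-Duhamel formula with data at time $t'$ and let $t'\to\infty$. For (3), the positivity of the fundamental solution and the formula for radial solutions give
\[
|\cR_-F|\lesssim\frac1r\int_{|t-r|}^{t+r}\int_{-\xi}^{t-r}\frac{1+\eta_+}{(1+\xi)^{3+\mu}}\,d\eta\,d\xi
\lesssim\frac{\jb{t-r}}r\int_{|t-r|}^{t+r}\frac{d\xi}{(1+\xi)^{2+\mu}}\lesssim\tau^{-1}\jb{t-r}^{-\mu}.
\]

For (4), the kernel of $\cR_\pm$ is $\frac1{2\pi}\delta_0(Q)$ on the appropriate half cone, where $\delta_0$ is the Dirac mass and $Q=(t-t')^2-|x-x'|^2$. Writing $\cosh d=\lambda\lambda'-p\cdot p'$, we have $Q=\rho^2-2\rho\rho'\cosh d+\rho'^2$. The roots are $\rho'=\rho e^{\pm d}$, and at both of them $|\pa_{\rho'}Q|=2\rho\sinh d$. So $\rho\,\cR_\pm f_C$ is the integral defining $U$ with the extra factor $\zeta(\rho e^{\pm d})$. For the upper sign this factor is $1$ when $\rho\ge2$. For the lower sign it is $1$ unless $\lambda'\ge\rho/(8\lambda)$, and there we use the decay of $a$.
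\end{proof}

It follows that $U\in\cT^0$. Also $\lambda U=tu_C$ is a Lipschitz function of $y=x/t$ in the unit ball. Hence $A(\omega)$ exists, and since $\pa u_C=O(\tau^{-2})$, we have $ru_C(r-q,r\omega)\to A(\omega)$ for every $q$.

\subsection{The phase}

\begin{lemma}\label{lemphase}
Let $u,u'\in\cW^\gamma$ and $0<\delta<\gamma$. Then $\theta[u]-\rho\in\cT^{1-\gamma}$ and $\cN_u(\theta[u])\in\cT^{-1-\delta}$. If $u-u'\in\cT^{-1-\delta}$, then $\theta[u]-\theta[u']=\vartheta(p)+\cT^{-\delta}$ for a real $\vartheta\in\cT^0$ independent of $\rho$.
\end{lemma}

\begin{proof}
We have $\cN_u(\rho)=hu\in\cT^{-\gamma}$. If $\theta,\theta'\in\rho+\cT^{1-\gamma}$, then
\begin{equation}\label{linN}
\cN_u(\theta)-\cN_u(\theta')=g_u(d\theta+d\theta',d\theta-d\theta')=-2\pa_\rho(\theta-\theta')+\cT^{-\gamma}\pa(\theta-\theta').
\end{equation}
Hence $\cN_u(\theta_{j+1})=\cT^{-\gamma}\pa(\theta_{j+1}-\theta_j)$. By induction, $\cN_u(\theta_j)\in\cT^{-(j+1)\gamma}$ for $j\le n-1$. Since $n\gamma\ge1$, we get $\theta_n-\theta_{n-1}\in\cT^{\gamma-\delta}$, and the first two claims follow.

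Let $d_j=\theta_j[u]-\theta_j[u']$. By \eqref{theta} and \eqref{linN}, $\pa_\rho d_{j+1}=\cT^{-\gamma}\pa d_j+\cT^0(u-u')$. If $d_j\in\cT^0$, this belongs to $\cT^{-1-\delta}$. The last claim follows by induction and integration in $\rho$.
\end{proof}

\subsection{The energy identity}
Fix a small $c_0>0$ and suppose that $|u|\le c_0$. Dividing $P_u$ by $1-uH^{00}$ gives the operator
\[
\widetilde P_u=\pa_t^2-2B^i\pa_i\pa_t-B^{ij}\pa_i\pa_j+B,
\]
where $B^i$, $B^{ij}-\delta^{ij}$ and $B-1$ are smooth functions of $u$ vanishing at $u=0$. Set
\[
e[w]=\tfrac12\big((\pa_tw)^2+B^{ij}\pa_iw\,\pa_jw+Bw^2\big),\qquad \mathbf j^i[w]=B^i(\pa_tw)^2+B^{ij}\pa_jw\,\pa_tw .
\]
Then
\begin{equation}\label{identity}
\pa_te-\nabla\cdot\mathbf j=\pa_tw\,\widetilde P_uw+O(|\pa u|\,e),\qquad |\mathbf j|\le\tfrac32e .
\end{equation}
We use the standard local theory for quasilinear wave systems without comment. This includes continuous dependence and the persistence of smoothness and spatial decay on bounded time intervals.

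\section{Existence proof}\label{secexist}

\subsection{Bootstrap assumption}
Let $u_0\in\cW^\gamma$ be the free wave with the initial data of $u$. We first choose $\sigma>0$ small, depending on $\gamma$. In an exponent $C\sigma$, the constant $C$ depends only on $\gamma$ and the number of derivatives. Multiplicative constants may depend on $\sigma$.

We then assume that a seminorm of the data of high order is at most $\eps$, with $\eps$ small. The lemmas below are stated at all orders. Closing the bootstrap uses only finitely many orders, and the seminorm is chosen to cover these. At higher orders, the powers of $\eps$ in the conclusions are to be read as finite constants depending on the data.

Put $\varpi=\lambda\rho^{-\sigma}$ and $\cK_c=\{t>r:\varpi\le c\}$. Then
\begin{equation}\label{regions}
1\le\lambda\le\rho^\sigma\ \text{ and }\ t-r\gtrsim\tau^{1-2\sigma}\ \text{ on }\cK_1,\qquad t-r\lesssim\tau^{1-\sigma}\ \text{ outside }\cK_{1/8}.
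\end{equation}
On $\cK_1$, a function in $\cT^m$ is thus $O(\rho^{m+C\sigma})$, and so are its derivatives under $\rho\pa_\rho$ and $\pa_p$.

In order to work on complete hyperboloids, we switch off the coupling at a large time $T$. Consider
\begin{equation}\label{truncated}
v=\cR_-f(\phi),\qquad P_u\phi=0,\qquad u=u_0+\tilde v,\qquad \tilde v=\chi(t/T)v .
\end{equation}
This is \eqref{system} for $t\le T/2$, and the equation for $\phi$ is linear for $t\ge T$. We assume that a global solution of \eqref{truncated} satisfies
\begin{align}
|\pa^J\phi|&\le\eps^{2/3}\tau^{-3/2}\nu\qquad\text{for }|J|\le3,\ t\le T^2,\label{B1}\\
|\pa\tilde v|&\le\eps\rho^{-5/4}\qquad\text{on }\cK_{1/2}.\label{B2}
\end{align}
We will improve both bounds by a factor $\frac12$ and bound all Sobolev norms, with constants independent of $T$.

This suffices for global existence. Indeed, multiply the data of $\phi$ by a parameter in $[0,1]$. At parameter zero we have $\phi=v=0$. The assumptions concern a bounded time interval, so the set of parameters for which they hold is open and closed. Thus they hold for the given data, and we may let $T\to\infty$.

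By \eqref{B1}, Lemma \ref{lemR}(3) and \eqref{free},
\begin{equation}\label{ubounds}
|\pa^J\tilde v|\lesssim\eps^{4/3}\tau^{-1}\quad(|J|\le2),\qquad |u|\lesssim\eps\tau^{-\gamma},\qquad |\pa u|+|\pa^2u|\lesssim\eps\tau^{-1}.
\end{equation}
For the time derivatives we used that $\pa_tv-\cR_-\pa_tf$ is the free wave with data $(0,f|_{t=0})$, and that $\pa_t^2v=\triangle_xv+f$.

\subsection{Sobolev estimates}
Let $e_k$ be the sum of $e[\pa_{i_1}\cdots\pa_{i_k}\phi]$ over all ordered $k$-tuples of spatial indices, and let $\cE_k(t)^2=\int e_k\,dx$.

\begin{lemma}\label{lemsob}
For every $k$ we have $\cE_k(t)\lesssim\eps\jb t^{(k+1)\sigma/8}$.
\end{lemma}

\begin{proof}
Apply $\nabla^k$ to $\widetilde P_u\phi=0$. The $k$ terms in which exactly one derivative falls on $B^i$ or $B^{ij}$ have total size at most $Ck|\pa u|e_k^{1/2}$, with $C$ independent of $k$. The terms $\nabla B\,\nabla^{k-1}\phi$ have norm $\lesssim\jb t^{-1}\cE_{k-1}$.

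The remaining terms occur for $k\ge2$ and have at least two derivatives on a coefficient. For $t\ge T$ we bound the coefficient in $L^\infty$ by \eqref{free}. For $t\le T$, the Moser product and composition estimates bound their $L^2$ norm by
\[
C_k\big(\|\nabla^2u\|_{L^\infty}+\|\nabla u\|_{L^\infty}^2\big)(\cE_{k-1}+\cE_{k-2})+C_k\|\nabla^ku\|_{L^2}\sum_{|J|\le2}\|\pa^J\phi\|_{L^\infty}.
\]
By \eqref{B1} we have $\|\nabla^{k-1}f\|_{L^2}\lesssim\jb t^{-3/2}\cE_{k-1}$. The energy estimate for the wave equation then gives $\|\nabla^ku\|_{L^2}\lesssim\eps+\sup_{[0,t]}\cE_{k-1}$. Here $\nabla^{k-1}u_0$ has finite energy because $k\ge2$. With \eqref{identity} we obtain
\begin{equation}\label{sobODE}
\frac{d}{dt}\cE_k\le C(k+1)\big\||\pa u|e_k^{1/2}\big\|_{L^2}+C_k\jb t^{-1}\Big(\eps+\sum_{l<k}\sup_{[0,t]}\cE_l\Big),
\end{equation}
where the last term is absent for $k=0$. If $\eps$ is small, independently of $k$, the first term is at most $\frac18(k+1)\sigma(1+t)^{-1}\cE_k$. The lemma follows by induction on $k$.
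\end{proof}

By the equations, each $\pa^J\phi$ and $\pa^Ju$ is now bounded by $\eps$ times a power of $\jb t$.

\subsection{Exterior estimates}
We call a function \emph{negligible} if each of its derivatives is $O(\eps\tau^{-K})$ for every $K$.

\begin{lemma}\label{lemext}
The function $\phi$ is negligible outside $\cK_{1/8}$.
\end{lemma}

\begin{proof}
Let $R$ be large and let $d=R^{-\sigma/2}$. For $0\le t\le R$ define
\[
\Lambda(t)=R^{1/2}+(1-d)t+\int_0^t\jb{t'}^{-\gamma}dt',\qquad \xi=\jb x-\Lambda(t),\qquad w=\frac1{1+e^{-\xi}} .
\]
Then $dw/d\xi=\eta^2$, where $\eta=(2\cosh(\xi/2))^{-1}$ satisfies $|\nabla^k\eta|\lesssim\eta$. Since $|u|\lesssim\eps\jb t^{-\gamma}$,
\[
\Lambda'e-|\mathbf j|\ge\tfrac{1-d}2\big((\pa_t\phi)^2+|\nabla\phi|^2+\phi^2\big)-|\pa_t\phi||\nabla\phi|\ge\tfrac14\phi^2-2d|\nabla\phi|^2 .
\]
Therefore \eqref{identity} gives
\[
\frac d{dt}\int we\,dx\le\frac{C\eps}{\jb t}\int we\,dx-\frac14\|\eta\phi\|_{L^2}^2+2d\|\eta\nabla\phi\|_{L^2}^2 .
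\]
By Plancherel's theorem and Lemma \ref{lemsob}, for every $k\ge2$,
\[
2d\|\eta\nabla\phi\|_{L^2}^2\le Cd\|\eta\phi\|_{H^1}^2\le\tfrac14\|\eta\phi\|_{L^2}^2+C_kd^k\|\phi\|_{H^k}^2,\qquad d^k\|\phi\|_{H^k}^2\lesssim\eps^2R^{-k\sigma/4}.
\]
The initial weighted energy is $O(\eps^2R^{-K})$ for every $K$. By Gr\"onwall's inequality, the same is true for $0\le t\le R$.

Now let $R/4\le\tau\le R$ and $t-r\le C\tau^{1-\sigma}$. Then $r-(1-d)t\gtrsim R^{1-\sigma/2}$. Since $\sigma<\gamma<1$, this gives $\xi\ge0$ and $w\ge\frac12$. So the $L^2$ norm of $\phi$ on this region is $O(\eps R^{-K})$. Interpolating with the polynomial bounds on the derivatives and using \eqref{regions}, we obtain the lemma.
\end{proof}

\subsection{Modified hyperboloids}
Let $\theta=\theta[u_0]$ and
\[
s=\rho+\chi(\varpi)(\theta-\rho)\in\rho+\cT^{1-\gamma}.
\]
Thus $s=\theta$ on $\cK_{1/2}$ and $s=\rho$ outside $\cK_1$. For $\sigma$ and $\eps$ small, the quantities $s/\rho$, $\pa_\rho s$ and $-g_0(ds,ds)$ lie in $[\frac12,2]$. So $(s,p)$ are coordinates, and they define the same classes $\cT^m$ on $\cK_1$.

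In the rest of this section and in the next, $\pa_p$ is taken with $s$ fixed. Norms on a level set of $s$ are the flat norms in $p\in\RR^3$. We define
\[
X_i=\lambda\pa_{p_i}=L_i-\frac{L_is}{\pa_\rho s}\,\pa_\rho,
\]
extended by $L_i$ outside $\cK_1$, and
\[
\hat v=\chi(\varpi)\tilde v,\qquad V=\chi(2\varpi)\tilde v,\qquad \Phi=s^{3/2}\chi(4\varpi)\phi,\qquad \bP=(\Phi,\pa_s\Phi,s^{-1}\pa_p\Phi).
\]
Then $\Phi=0$ for $s\le1$, and $\phi-s^{-3/2}\Phi$ is negligible. Points of $\cK_1$ with $t\le T$ have $s\le2T$, and points of $\cK_1$ with $s\le2T$ have $t\le T^2$. Hence \eqref{B1}--\eqref{ubounds} give
\begin{equation}\label{low}
\begin{gathered}
|V|\lesssim\eps s^{-1},\qquad |\pa_sV|+s^{-1}|\pa_pV|\lesssim\eps s^{-5/4+C\sigma},\\
|\bP|+s^{-1}|\pa_p\bP|\lesssim\eps^{2/3}s^{C\sigma}\quad\text{for }s\le2T,\qquad V=0\quad\text{for }s\ge2T .
\end{gathered}
\end{equation}

By the chain rule,
\begin{multline*}
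P_u=-g_u(ds,ds)\pa_s^2-2g_u(ds,dp^i)\pa_s\pa_{p_i}-g_u(dp^i,dp^j)\pa_{p_i}\pa_{p_j}\\
-(g_u^{\alpha\beta}\pa_\alpha\pa_\beta s)\pa_s-(g_u^{\alpha\beta}\pa_\alpha\pa_\beta p^i)\pa_{p_i}+1-\kappa u .
\end{multline*}
On $\cK_{1/4}$ the first coefficient equals $1-\kappa u_0-\cN_{u_0}(\theta)-VH(ds,ds)$. We divide by it, use Lemma \ref{lemphase}, and compare the other coefficients with those of $-\Box$. This gives
\begin{equation}\label{eqPhi}
\pa_s^2\Phi+(1+b)\Phi-s^{-2}\triangle\Phi=s^{-1}c_1^i\pa_{p_i}\pa_s\Phi+s^{-2}c_2^{ij}\pa_{p_i}\pa_{p_j}\Phi+s^{-1}c_3\cdot\bP+\text{negligible},
\end{equation}
where
\begin{equation}\label{coeff}
b=V\mathcal Q=hV+O(s^{-1-\gamma}\lambda^C),\qquad c_1,c_2,c_3\in\cT^{-\gamma/2}+V\mathcal Q .
\end{equation}
Here $\mathcal Q$ denotes a quotient $q_1/(1+q_2V)$ with $q_1,q_2\in\cT^0$ and $|q_2V|\le\frac12$. The coefficients $b$ and $c_2$ are $O(\eps)$.

\subsection{Improved energy estimate}
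Let $|\cdot|_{\mathbb H}$ denote the norm of the unit hyperboloid, and define
\[
E_N(s)^2=\sum_{|I|\le N}\int\Big(|\pa_sX^I\Phi|^2+|X^I\Phi|^2+s^{-2}|d_pX^I\Phi|_{\mathbb H}^2\Big)\frac{dp}\lambda .
\]
Up to factors $s^{C\sigma}$, the quantity $E_N$ is equivalent to $\|\bP\|_{H^N}$. In the next two lemmas, $\sigma$ is small depending on the order.

\begin{lemma}\label{lemwave}
If $E_k(s)\lesssim\eps s^{C\sigma}$, then for $R\ge\frac12$,
\[
\int_R^{2R}\big(\|\hat v\|_{H^{k+1}}^2+s^2\|\pa\hat v\|_{H^k}^2\big)\,ds\lesssim\eps^{10/3}R^{-1+C\sigma}.
\]
\end{lemma}

\begin{proof}
Since $X_i-L_i=\cT^{1-\gamma}\pa$, we have $[\Box,X_i]=\cT^{-\gamma}\pa^2+\cT^{-1-\gamma}\pa$, with coefficients supported in $\cK_1$. From $\pa_\alpha=(\pa_\alpha s)\pa_s+\cT^{-1}X$ we get
\[
\pa_\alpha\pa_\beta=\pa_\alpha s\,\pa_\beta s\,\pa_s^2+\cT^{-1}\pa X+\cT^{-1}\pa .
\]
Taking the trace expresses $\pa_s^2$ in terms of $\Box$. Hence
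\[
[\Box,X_i]=\cT^{-\gamma}\Box+\cT^{-1-\gamma}\pa X+\cT^{-1-\gamma}\pa .
\]
We iterate this, using $[X,\pa]=\cT^0\pa$. With \eqref{regions} we find, for $|I|\le k$,
\[
\tau|\Box X^Iv|\lesssim\sum_{|I'|\le k}\Big(\tau|X^{I'}f|+\tau^{-1-\gamma/2}\sum_Z|ZX^{I'}v|\Big).
\]

Up to $\eps$ times a negligible function, $f$ equals $s^{-3}$ times a quadratic form in $\bP$ with coefficients in $\cT^0$. By \eqref{low} and the Moser estimate, this main part has $H^k$ norm $\lesssim\eps^{5/3}s^{-3+C\sigma}$ for $s\le2T$. On the part of $\cK_1$ where $t\sim R'$ we have $R'^{1-\sigma}\lesssim s\lesssim R'$. So the space-time $L^2$ norm of $\tau X^{I'}f$ on $\{t\sim R',\,t\le T\}$ is $\lesssim\eps^{5/3}R'^{C\sigma}$. Now \eqref{conformal}, the Cauchy-Schwarz inequality in $t$ and Gr\"onwall's inequality give
\[
\sum_{|J|\le1,\,|I|\le k}\|Z^JX^Iv(t)\|_{L^2(dx)}\lesssim\eps^{5/3}\jb t^{1/2+C\sigma},\qquad t\le T .
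\]
Square this and integrate over $t\le\min(T,CR^{1+\sigma})$. On the part of $\cK_1$ where $s\sim R$, we have $ds\,dp\lesssim R^{-3+\sigma}dt\,dx$ and $|\pa_pw|+s|\pa w|\lesssim R^{C\sigma}\sum|Zw|$. The cutoffs $\chi(\varpi)$ and $\chi(t/T)$ are bounded in $\cT^0$. The lemma follows.
\end{proof}

\begin{lemma}\label{lemKG}
We have $E_N(s)\lesssim\eps s^{C\sigma}$.
\end{lemma}

\begin{proof}
The fields $X_i$ commute with $\pa_s$ and $\triangle$. Apply $X^I$ to \eqref{eqPhi}, multiply by $\pa_sX^I\Phi$ and integrate against $dp/\lambda$. We add the small terms $b|X^I\Phi|^2$ and $s^{-2}c_2^{ij}\pa_{p_i}X^I\Phi\,\pa_{p_j}X^I\Phi$ to the energy density, and we integrate the top order terms with $c_1,c_2$ by parts. The derivative of the factor $s^{-2}$ in $E_N$ has the favorable sign. By \eqref{low} and \eqref{coeff}, the other terms produced in this way are bounded by $m(s)E_N^2$, where
\[
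m(s)=Cs^{C\sigma}\big(s^{-1-\gamma/2}+s^{-5/4}\big)
\]
is integrable. The remaining terms with coefficients from $\cT^{-\gamma/2}$ have $L^2$ norm at most $m(s)E_N$. For $N=0$ the term with $c_3$ obeys the same bound, so $E_0\lesssim\eps$.

For $N\ge1$ two kinds of terms are left, up to powers of $\lambda$. The first kind is $s^{-1}\pa_p^j(V\mathcal Q)\,\pa_p^k\bP$ with $j,k\le N$ and $j+k\le N+1$. By the Moser estimates and \eqref{low}, its norm is at most
\[
Cs^{-1+C\sigma}\big(\|V\|_{W^{1,\infty}}\|\bP\|_{H^N}+\|V\|_{H^N}\|\bP\|_{W^{1,\infty}}\big)\lesssim m(s)E_N+s^{C\sigma}\|V\|_{H^N}.
\]
The second kind is $\pa_p^jb\,\pa_p^k\Phi$ with $j\ge1$ and $l=j+k\le N$. Since $k/l\le1-1/N$, the Gagliardo-Nirenberg inequality bounds its norm by
\[
C\|b\|_{L^\infty}^{k/l}\|b\|_{H^l}^{j/l}\|\Phi\|_{L^\infty}^{j/l}\|\Phi\|_{H^l}^{k/l}
\lesssim s^{C\sigma}\big(\eps s^{-1}+\|V\|_{H^N}\big)(1+E_N)^{1-1/N}.
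\]

Suppose that the lemma holds for $N-1$. Then Lemma \ref{lemwave} gives $\int_R^{2R}\|V\|_{H^N}ds\lesssim\eps R^{C\sigma}$. By Gr\"onwall's inequality, $\overline E=\sup_{[1,s]}E_N$ satisfies
\[
\overline E\lesssim\eps s^{C\sigma}(1+\overline E)^{1-1/N}.
\]
This implies first $1+\overline E\lesssim s^{NC\sigma}$ and then the claim for $N$, with a larger $C$.
\end{proof}

\subsection{Decay estimates}
We now improve the bootstrap assumptions. Fix $p$ and let $G(s)=\pa\hat v(s,p)$. Lemma \ref{lemwave} with $k=2$ and Sobolev's inequality give $\|G\|^2_{L^2(R,2R)}\lesssim\eps^{10/3}R^{-3+C\sigma}$. By \eqref{ubounds}, $|G|+|\pa_sG|\lesssim\eps^{4/3}R^{-1+C\sigma}$ on this interval. Hence
\[
\sup_{[R,2R]}|G|^3\lesssim\|G\|_{L^2}^2\big(\|\pa_sG\|_{L^\infty}+R^{-1}\|G\|_{L^\infty}\big)\lesssim\eps^{14/3}R^{-4+C\sigma}.
\]
This improves \eqref{B2}.

Lemma \ref{lemKG} with $N=4$ gives $|\pa_p^I\bP|\lesssim\eps s^{C\sigma}$ for $|I|\le2$. So \eqref{eqPhi} and \eqref{low} imply
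\begin{equation}\label{ray}
|\pa_s^2\Phi+(1+b)\Phi|\lesssim\eps s^{-1-\gamma/4},\qquad |\pa_sb|\lesssim s^{-9/8}.
\end{equation}
On the ray with parameter $p$, the function $\Phi$ vanishes for $s\le\lambda^{1/\sigma}$. Integrating the derivative of $((\pa_s\Phi)^2+(1+b)\Phi^2)^{1/2}$ from there, we get
\[
|\Phi|+|\pa_s\Phi|\lesssim\eps\lambda^{-\gamma/(4\sigma)}.
\]
The same bound holds for $\pa_s^j(s^{-1}\pa_p)^I\Phi$ when $j+|I|\le3$. Indeed, for $j\le1$ and $I\ne0$ this function is $O(\eps s^{-1+C\sigma})$, and $s\ge\lambda^{1/\sigma}$ on its support. For $j\ge2$ we use \eqref{eqPhi}, then its derivative under $s^{-1}\pa_p$, and then its derivative under $\pa_s$.

Returning to the rectangular coordinates costs a fixed power of $\lambda$. For $\sigma$ small, this and Lemma \ref{lemext} give $|\pa^J\phi|\lesssim\eps\tau^{-3/2}\nu$ for $|J|\le3$. This improves \eqref{B1}. Therefore the solution of \eqref{system} is global, and the estimates of this section hold for it with $\tilde v=v=u-u_0$.

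\section{Asymptotics}
We complete the proof of Theorem \ref{thmA}. Constants may now depend on the solution, and $\delta\in(0,\gamma)$ is a small number that may decrease from line to line.

\subsection{Higher order estimates}

\begin{lemma}\label{lemhigh}
For all $I,J$ and $\eta>0$, we have $|\pa^J\phi|+|\pa^Ju|\lesssim\tau^\eta$ and $\pa_p^I\bP=O^*(\tau^\eta)$.
\end{lemma}

\begin{proof}
On $\cK_{1/2}$ we have $|\pa u|\lesssim\tau^{-1-\delta}$, by \eqref{free} and \eqref{B2}. Outside this region $\phi$ is negligible. So the first term on the right of \eqref{sobODE} is at most $C_k\jb t^{-1-\delta}(1+\cE_k)$, and by induction $\cE_k\lesssim(\ln(2+t))^k$. Sobolev's inequality and the equations give the first claim.

In particular, the conclusion of Lemma \ref{lemsob} holds with $\sigma$ replaced by any $\sigma'\in(0,\sigma)$. The regions $\cK_c$ shrink when $\sigma$ decreases, so \eqref{B2} and the pointwise smallness conditions on $s$, $b$, $c_2$ and $q_2V$ remain valid. Lemmas \ref{lemext}--\ref{lemKG} use no other smallness, so they hold for $\sigma'$. Hence $|\pa_p^I\bP|\lesssim s^{C\sigma'}$ where $\lambda\le\rho^{\sigma'}/8$, and $\bP$ is negligible elsewhere. Since $C$ does not depend on $\sigma'$, the second claim follows.
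\end{proof}

We will use the following consequence of interpolation. Suppose that $|\pa_p^IG(s,p)|\lesssim s^\eta\lambda^{-K}$ for all $I,K$ and $\eta>0$, and that $G$ converges uniformly at the rate $s^{-\delta}$. Then its limit belongs to $\mathscr S$. To see this, interpolate the bounds for $G(2^{j+1},\cdot)-G(2^j,\cdot)$ and sum over $j$.

\subsection{The wave component}
By \eqref{eqPhi}, \eqref{ray} and Lemma \ref{lemhigh}, the $s$-derivative of $(\pa_s\Phi)^2+(1+b)\Phi^2$ is $O^*(\tau^{-1-\delta})$. Hence there is $n_\infty\in\mathscr S$ such that
\[
\Phi^2+(\pa_s\Phi)^2=4n_\infty(p)+O^*(\tau^{-\delta}),\qquad \rho\ge1 .
\]
Define $f_C$, $u_C$ and $U$ with $n_\infty$ in place of $|a|^2$. Let $k=\frac14(1-\lambda^2)s^{-3}\Phi^2$. Modulo $O^*(\tau^{-3-\delta})$, we have
\[
f=\rho^{-3}\big(\Phi^2+\lambda^2(\pa_s\Phi)^2\big),\qquad
\Box k=-\tfrac14(1-\lambda^2)\rho^{-3}\pa_s^2(\Phi^2)=\tfrac12(1-\lambda^2)\rho^{-3}\big(\Phi^2-(\pa_s\Phi)^2\big).
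\]
Thus $f=f_C+\Box k+O^*(\tau^{-3-\delta})$. Since $k$ vanishes near $t=0$ and $k,\pa k=O(\tau^{-3})$, Lemma \ref{lemR} gives
\begin{equation}\label{vz}
v=\frac U\rho+O(\rho^{-1-\delta}\lambda^C)\quad\text{for }\rho\ge1,\qquad z:=\cR_+f=u_C+O(\tau^{-1-\delta}).
\end{equation}
By interpolation $\pa^Jf=O(\tau^{-3+\eta})$, so $z$ is smooth with bounded derivatives. We define the free wave
\[
u_+=u-z .
\]

\begin{lemma}
We have $u_+\in\cW^\gamma$.
\end{lemma}

\begin{proof}
It is enough to prove that $|\pa^Jz(0,x_0)|\lesssim R^{-1-|J|+\eta}$ for $R=|x_0|\ge1$ and every small $\eta>0$. The negligible part of $f$ is handled by Lemma \ref{lemR}(1). The rest, which we call $f_1$, is supported in $\cK_{1/4}$ and satisfies $\pa_p^If_1=O^*(\tau^{-3+\eta})$. For $t_0$ near zero, its contribution to $z(t_0,x_0)$ is
\[
\frac1{2\pi}\int\delta_0(Q)f_1\,\rho^3\lambda^{-1}\pa_s\rho\,ds\,dp,\qquad Q=\rho^2-2\rho(\lambda t_0-p\cdot x_0)+t_0^2-|x_0|^2,
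\]
where $\rho=\rho(s,p)$.

If $t_0=0$ and $Q=0$, then $t-r\le R\le t+r$, so $R/(2\lambda)\le\rho\le2\lambda R$. At such points $|\pa_{t_0,x_0}^J\pa_p^IQ|\lesssim R^{2-|J|}\lambda^C$. Let $Y$ be the derivative in $p$ in the fixed direction $x_0/R$. Since $|Y\rho|\lesssim\eps\rho^{1-\gamma}\lambda^C$, we have on $\cK_{1/4}$
\[
YQ=2\rho R+2(\rho+p\cdot x_0)Y\rho\ge\rho R .
\]
For any derivative $\pa'$ in $(t_0,x_0)$, integration by parts gives
\[
\pa'\int\delta_0(Q)G\,ds\,dp=\int\delta_0(Q)\Big(\pa'G-Y\Big(\frac{\pa'Q}{YQ}\,G\Big)\Big)ds\,dp .
\]
Each application gains $R^{-1}$, at the cost of one derivative in $p$ and a power of $\lambda$. Thus $|\pa^J\cR_+f_1(0,x_0)|\lesssim R^{-|J|}\cR_+(\tau^{-3+\eta})(0,x_0)$, and Lemma \ref{lemR}(1) concludes the proof.
\end{proof}

\subsection{The Klein-Gordon field}
Let $W=\frac12e^{-is}(\Phi-i\pa_s\Phi)$, so that $\Phi=2\re(e^{is}W)$. By \eqref{eqPhi}, \eqref{coeff} and \eqref{vz},
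\[
\pa_sW=-\frac i2e^{-is}(\pa_s^2\Phi+\Phi)=\frac{ihU}{2s}\big(W+e^{-2is}\overline W\big)+O^*(\tau^{-1-\delta}).
\]
Multiply by $e^{-\frac i2hU\ln s}$ and integrate the term containing $e^{-2is}$ by parts. This gives
\[
e^{-\frac i2hU\ln s}W=a_0(p)+O^*(\tau^{-\delta}),\qquad |a_0|^2=n_\infty .
\]
Since $U\in\cT^0$, Lemma \ref{lemhigh} and the observation following it show that $a_0\in\mathscr S$. Consequently
\[
\phi=2\re\big(\zeta\rho^{-3/2}e^{i\theta[u_0]+\frac i2hU\ln\rho}a_0\big)+O^*(\tau^{-3/2-\delta}).
\]
Here we used that $s=\theta[u_0]$ on $\cK_{1/2}$, and that both sides are negligible outside $\cK_{1/8}$.

The function $u_+-u_0=v-z$ belongs to $\cT^{-\gamma}$, and by \eqref{vz} it is $O(\rho^{-1-\delta}\lambda^C)$. By interpolation in $(\ln\rho,p)$ it belongs to $\cT^{-1-\delta}$, with a smaller $\delta$. Lemma \ref{lemphase} gives $\theta[u_+]-\theta[u_0]=\vartheta(p)+\cT^{-\delta}$. With $a=e^{-i\vartheta}a_0\in\mathscr S$, we obtain \eqref{asym} for $J=0$. All derivatives of the two remainders are $O(\tau^\eta)$, so interpolation gives \eqref{asym} for every $J$, with $\delta/2$ in place of $\delta$. This proves Theorem \ref{thmA}.

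\section{Scattering from infinity}
Fix $(a,u_+)\in\mathscr S\times\cW^\gamma$ and $0<\delta<\gamma$. No smallness is assumed. We write
\[
u_*=u_++u_C,\qquad \phi_0^*=2\re(i\psi).
\]

\subsection{Estimates of the approximate solutions}
We have $\Theta-\rho\in\cT^{1-\gamma}$. By \eqref{linN}, the logarithm in \eqref{profile} cancels the leading contribution $hU/\rho$ of $u_C$ to $\cN_{u_*}$. So $\cN_{u_*}(\Theta)\in\cT^{-1-\delta}$. Also $g_{u_*}^{\alpha\beta}\pa_\alpha\pa_\beta\Theta=-3/\rho+\cT^{-1-\gamma}$. For $b\in\cA^m$ and $k\in\mathbb Z$, direct differentiation therefore gives
\begin{align}
e^{-i\Theta}P_{u_*}(e^{i\Theta}b)&=2i\rho^{-3/2}\pa_\rho(\rho^{3/2}b)+\cA^{m-1-\delta},\label{W1}\\
e^{-ik\Theta}P_{u_*}(e^{ik\Theta}b)&=(1-k^2)b+\cA^{m-\delta},\label{W2}\\
-e^{-ik\Theta}\Box(e^{ik\Theta}b)&=-k^2b+\cA^{m-\delta}.\label{W3}
\end{align}

Let $\Ao^m$ and $\Ae^m$ consist of the finite sums $\sum e^{ik\Theta}b_k$ over odd and even $k$ respectively, with $b_k\in\cA^m$ and $b_{-k}=\overline{b_k}$. We call $e^{ik\Theta}b_k$ the $k$-th harmonic. Both classes are preserved by $\pa$. Modulo $\Ao^{-3/2-\delta}$,
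\begin{equation}\label{leading}
\pa_t\phi_0=\lambda\phi_0^*,\qquad \pa_t\phi_0^*=-\lambda\phi_0,\qquad D\phi_0=-h\phi_0 .
\end{equation}
The cancellation described in the introduction is the absence of a zeroth harmonic in
\begin{equation}\label{cancel}
\phi_0\phi_0^*=2\re(i\psi^2).
\end{equation}

The errors of a pair $(u,\phi)$ are $\mathsf r_1=-\Box u-f(\phi)$ and $\mathsf r_2=P_u\phi$. We say that the pair has \emph{order} $\mu$ if
\[
u\in u_*+S^{-1-\delta}+\Ae^{-3},\qquad \phi\in\phi_0+\Ao^{-3/2-\delta},\qquad \mathsf r_1\in\Ae^{-3-\mu},\qquad \mathsf r_2\in\Ao^{-5/2-\mu}.
\]

\begin{lemma}\label{lemWKB}
There are pairs $(u_j,\phi_j)$ of order $j\delta$, for $j\ge1$, such that
\[
u_{j+1}-u_j\in S^{-1-j\delta}+\Ae^{-3-j\delta},\qquad \phi_{j+1}-\phi_j\in\Ao^{-3/2-j\delta}.
\]
\end{lemma}

\begin{proof}
By \eqref{W1}, $P_{u_*}\phi_0\in\Ao^{-5/2-\delta}$. By \eqref{leading}, $f(\phi_0)-f_C$ consists of harmonics $k=\pm2$ modulo $\Ae^{-3-\delta}$. By \eqref{W3} we can remove these by adding an element of $\Ae^{-3}$ to $u_*$. This gives $(u_1,\phi_1)$.

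Now suppose that $(u,\phi)$ has order $\mu\ge\delta$. We compute $\mathsf r_1$ modulo $\Ae^{-3-\mu-\delta}$ and $\mathsf r_2$ modulo $\Ao^{-5/2-\mu-\delta}$. Add $w\in\Ao^{-3/2-\mu}$ to $\phi$, and add $v_0+v'$ to $u$, where $v_0\in S^{-1-\mu}$ and $v'\in\Ae^{-3-\mu}$. The errors change by
\[
-\Box(v_0+v')-2(\pa_t\phi_0\,\pa_tw+\phi_0w)\qquad\text{and}\qquad P_{u_*}w+hv_0\phi_0 .
\]
We make four such corrections in turn.

First we remove $\mathsf r_2$ by a choice of $w$. For the harmonics with $|k|\ge3$ we use \eqref{W2}. For the first harmonic $e^{i\Theta}b_1$ of $\mathsf r_2$ we use \eqref{W1} with
\[
b=\frac{\zeta}{2i}\,\rho^{-3/2}\int_\rho^\infty\rho'^{3/2}b_1\,d\rho'\in\cA^{-3/2-\mu},
\]
and we add the complex conjugate. The error $\mathsf r_1$ stays in $\Ae^{-3-\mu}$.

Second, let $b_0$ be the zeroth harmonic of the new $\mathsf r_1$. We remove it with the real function $v_0=-\cR_+b_0\in S^{-1-\mu}$. This creates the error $hv_0\phi_0$ in $\mathsf r_2$.

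Third, we take $w=\beta\phi_0^*$, where $\beta=-\frac h2\int_\rho^\infty v_0\,d\rho'\in\cT^{-\mu}$ is real. By \eqref{W1}, $P_{u_*}w=-2\pa_\rho\beta\,\phi_0=-hv_0\phi_0$, which cancels that error. By \eqref{leading}, $\mathsf r_1$ changes by $-2(1-\lambda^2)\beta\phi_0\phi_0^*$. By \eqref{cancel}, this has no zeroth harmonic.

Finally, all harmonics of $\mathsf r_1$ now have $k\ne0$, and we remove them with some $v'$ by \eqref{W3}. This does not affect $\mathsf r_2$. The new pair has order $\mu+\delta$.
\end{proof}

We sum the corrections as in Borel's lemma, multiplying the $j$-th one by $1-\chi(\tau/R_j)$ with $R_j\to\infty$ fast enough. The result is a smooth pair $(u_a,\phi_a)$ on $\{t\ge0\}$ such that
\begin{equation}\label{borel}
\pa^J(u_a-u_j,\ \phi_a-\phi_j)=O(\tau^{-1-j\delta})\qquad\text{for all }j,J .
\end{equation}
Its errors, and all their derivatives, are $O(\tau^{-K})$ for every $K$.

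\subsection{Energy estimates}
Let $(u',\phi')$ be any smooth pair, with errors $\mathsf r=(\mathsf r_1,\mathsf r_2)$. Then $(u,\phi)=(u'+v,\phi'+w)$ solves \eqref{system} if and only if
\begin{equation}\label{diff}
-\Box v=2\pa_t\phi'\,\pa_tw+2\phi'w+f(w)-\mathsf r_1,\qquad P_{u'+v}w=vD\phi'-\mathsf r_2 .
\end{equation}
In the next lemma, $\mathsf r$ may be any smooth forcing term in \eqref{diff}. Define
\[
\mathfrak e_k=\sum_{|J|\le k}\Big(e[\pa^Jw]+\tau|\pa\pa^Jv|^2+\tau^{-1}|\pa^Jv|^2\Big),\qquad Y_{k,M}(t)^2=\int\tau^{2M}\mathfrak e_k\,dx .
\]
By Sobolev's inequality,
\begin{equation}\label{sobY}
\tau^{M-1/2}|\pa^J(v,w)|\lesssim Y_{k,M},\qquad |J|\le k-1 .
\end{equation}

\begin{lemma}\label{lemback}
Let $k\ge8$ and $\Gamma\ge1$. Suppose that \eqref{diff} holds for $t_1\le t\le t_2$, that $|u'+v|\le c_0$, and that
\[
\tau|\pa\pa^Ju'|+\tau^{3/2}|\pa^J\phi'|\le\Gamma\quad(|J|\le k+2),\qquad \tau^2|\pa^J(v,w)|\le\Gamma\quad(|J|\le k/2+2).
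\]
If $M\ge M_0(k,\Gamma)$ and $Y_{k,M}$ is bounded on $[t_1,t_2]$, then
\[
Y_{k,M}(t_1)\le Y_{k,M}(t_2)+C_k\sum_{|J|\le k}\int_{t_1}^{t_2}\|\tau^{M+1/2}\pa^J\mathsf r\|_{L^2}\,dt .
\]
\end{lemma}

\begin{proof}
Apply $\pa^J$ to \eqref{diff}, with $|J|\le k$. In every quadratic term in $(v,w)$, one factor has at most $k/2+2$ derivatives. Hence
\[
|P_u\pa^Jw|+\tau^{1/2}|\Box\pa^Jv|\le C(k,\Gamma)\tau^{-1}\mathfrak e_k^{1/2}+2\tau^{1/2}|\pa^J\mathsf r| .
\]
Also $|\pa_t(\tau^{-1}|\pa^Jv|^2)|\lesssim\tau^{-1}\mathfrak e_k$. By \eqref{identity} and the energy identity for $\Box$, there is a current with $|\mathbf j_k|\le\frac32\mathfrak e_k$ such that
\[
|\pa_t\mathfrak e_k-\nabla\cdot\mathbf j_k|\le C(k,\Gamma)\tau^{-1}\mathfrak e_k+C_k\,\mathfrak e_k^{1/2}\sum_{|J|\le k}\tau^{1/2}|\pa^J\mathsf r| .
\]
Since $\pa_t\tau=2$ and $|\nabla\tau|\le1$, we have
\[
\mathfrak e_k\,\pa_t\tau^{2M}-\mathbf j_k\cdot\nabla\tau^{2M}\ge M\tau^{2M-1}\mathfrak e_k .
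\]
For $M\ge C(k,\Gamma)$ this absorbs the first error. Thus $\frac d{dt}Y_{k,M}\ge-C_k\sum\|\tau^{M+1/2}\pa^J\mathsf r\|_{L^2}$.
\end{proof}

\subsection{Taking the limit}
We prove Theorem \ref{thmB}(1). Take $(u',\phi')=(u_a,\phi_a)$. As in \cite{LS,CL}, we solve backward from a finite time. We replace $\mathsf r$ in \eqref{diff} by $\chi(\tau/R)\mathsf r$ and prescribe zero data at $t=R$. The solution $(v_R,w_R)$ has compact support in $x$.

Apply Lemma \ref{lemback} with $k=8$, with $\Gamma$ determined by $(u_a,\phi_a)$, and with $M\ge\max(M_0,3)$. As long as its hypotheses hold, $Y_{8,M}(t)\le C/t$ with $C$ independent of $R$. Choose $T$ so large that $|u_a|\le c_0/2$ for $t\ge T$ and that $C/T$ is small. By \eqref{sobY} and continuity, the solution exists and satisfies these bounds on $[T,R]$.

For $k\ge9$, the hypotheses of the lemma follow from the bound at order $k-1$, with a larger $\Gamma$. By induction, every $Y_{k,M}$ is bounded on $[T,R]$ uniformly in $R$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally in $C^\infty$ to a solution $(v,w)$ of \eqref{diff} on $\{t\ge T\}$, all of whose derivatives are $O(\tau^{-K})$ for every $K$.

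By \eqref{borel}, the solution $(u,\phi)=(u_a+v,\phi_a+w)$ satisfies
\begin{equation}\label{full}
\pa^J(u-u_j,\ \phi-\phi_j)=O(\tau^{-1-j\delta})\qquad\text{for all }j,J .
\end{equation}
This implies \eqref{asym} for the chosen $\delta<\gamma$. By the uniqueness proved in Section \ref{secunique}, the solution does not depend on $\delta$.

We next prove Theorem \ref{thmB}(3). Given $\mathcal U'$, choose $k$ large, then $M\ge\max(M_0(k,1),k+3)$, and then $j$ with $j\delta>M+3$. These choices do not depend on the scattering data. We now take $(u',\phi')=(u_j,\phi_j)$. Its coefficients are obtained from $(a,u_+)$ by finitely many products, derivatives, integrations along rays and applications of $\cR_+$. So if $(a,u_+)$ is small in a suitable seminorm, then on $\{t\ge0\}$ we have $|u_j|\le c_0/2$, the hypothesis on $(u',\phi')$ holds with $\Gamma=1$, and
\[
\eps':=\sum_{|J|\le k}\int_0^\infty\|\tau^{M+1/2}\pa^J\mathsf r\|_{L^2}\,dt
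\]
is as small as we wish.

For the solution just constructed, \eqref{full} shows that $Y_{k,M}(t)\to0$ as $t\to\infty$. Lemma \ref{lemback}, \eqref{sobY} and continuity then show that the solution extends to $t=0$, with $Y_{k,M}\le C_k\eps'$. The rapid spatial decay of $(u-u_a,\phi-\phi_a)$ persists on $[0,T]$, so \eqref{full} holds for $t\ge0$. Near $t=0$, every pair in Lemma \ref{lemWKB} has $\phi_j=0$ and $u_j-u_+\in S^{-1}$. Hence the initial data belong to $\cD^\gamma$. By \eqref{sobY} they belong to $\mathcal U'$ if $k$ is large and $(a,u_+)$ is small enough.

\subsection{Uniqueness}\label{secunique}
We prove Theorem \ref{thmB}(2). Let $(u,\phi)$ and $(u',\phi')$ satisfy \eqref{asym} with the same scattering data and with $0<\delta<\gamma$. We work at large times, where $|u|\le c_0$. The differences $v=u-u'$ and $w=\phi-\phi'$ satisfy
\begin{equation}\label{diff2}
-\Box v=\pa_t(\phi+\phi')\,\pa_tw+(\phi+\phi')w,\qquad P_uw=vD\phi' .
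\end{equation}
Let $\cE(t)^2=\int e[w]\,dx$. By \eqref{asym}, $\cE(t)\lesssim t^{-\delta}$. By Lemma \ref{lemR}(2), $v=\cR_+(-\Box v)$. So if $\cE(t)\lesssim t^{-\mu}$, the energy estimate and Hardy's inequality give
\begin{equation}\label{vL2}
\|\pa v(t)\|_{L^2}+\|r^{-1}v(t)\|_{L^2}\lesssim t^{-1/2-\mu}.
\end{equation}

\begin{lemma}\label{lemgain}
If $\cE(t)\lesssim t^{-\mu}$ with $\mu>0$, then $\cE(t)\lesssim t^{-\mu-\delta/7}$.
\end{lemma}

\begin{proof}
Let $R$ be large and let $\Omega_R=\{R\le t\le2R,\ r\le t\}$. Let $\xi_0$ be a smooth real function supported within distance $1/4$ of $\Omega_1$, and put $\xi(t,x)=R^{-4}\xi_0(t/R,x/R)$. We first prove that
\begin{equation}\label{weak}
\Big|\iint v\xi\,dt\,dx\Big|\lesssim\|\xi_0\|_{C^2}R^{-1-\mu-\delta}.
\end{equation}
We may assume $\|\xi_0\|_{C^2}=1$, and we write $\simeq$ for equality up to $O(R^{-1-\mu-\delta})$. By \eqref{vL2} and the Cauchy-Schwarz inequality in $x$,
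\begin{equation}\label{adm}
R^{-1}\iint_{t\ge R/2,\ r\le t}\Big(t^{-5/2-\delta}(|w|+|\pa w|)+t^{-3-\delta}(|v|+t|\pa v|)\Big)dt\,dx\simeq0 .
\end{equation}
All the errors below are of this form. The region $r\ge t$ contributes $O(R^{-K})$, since $\phi$ and $\phi'$ decay rapidly there.

Let $z=\cR_-\xi$. By Huygens' principle and scaling, $z$ is supported in $\{t\ge R/2,\ |t-r|\le5R\}$, and $|\pa^Jz|\lesssim R^{-1-|J|}\tau^{-1}$ for $|J|\le2$. Inside the cone its support satisfies $\rho\le10R\lambda$. So the real function
\[
\beta=\int_1^\rho(1+\lambda^2)z\,d\rho'
\]
is supported in $\{t\ge R/2\}$, and on $\{\rho\ge1\}$ we have
\[
\rho|\pa^Jz|+|\pa^J\beta|\lesssim R^{-1}\rho^{-|J|}\lambda^C,\qquad |J|\le2 .
\]

By Fubini's theorem, $\iint v\xi=\iint z\,(-\Box v)$. We replace $\phi+\phi'$ by $2\phi_0$ in \eqref{diff2}, integrate by parts in $t$, and use \eqref{leading}. This gives
\[
\iint v\xi\simeq2\iint(1+\lambda^2)z\,\phi_0w=2\iint\pa_\rho\beta\,\phi_0w .
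\]
Let $P_u^t$ be the formal transpose of $P_u$. The coefficients of $P_u^t-P_{u_*}$ are bounded by a multiple of $|u-u_*|+|\pa u|+|\pa^2u|\lesssim\rho^{-1-\delta}\lambda^C$. The calculation of \eqref{W1} uses only two derivatives of the amplitude. It therefore gives
\[
P_u^t(\beta\phi_0^*)=-2\pa_\rho\beta\,\phi_0+O(R^{-1}\tau^{-5/2-\delta}).
\]
Consequently, by \eqref{diff2}, \eqref{leading} and \eqref{cancel},
\[
\iint v\xi\simeq-\iint\beta\phi_0^*\,P_uw=-\iint\beta\phi_0^*\,vD\phi'\simeq2\re\iint i\,h\beta v\,\psi^2 .
\]
There is no boundary term at infinity, because $\cE(t)\to0$ and the energy of $\beta\phi_0^*$ is bounded. Finally, $2i\lambda\psi^2=\pa_t(\psi^2)+O^*(\tau^{-3-\delta})$. One more integration by parts in $t$ reduces the last integral to \eqref{adm}. This proves \eqref{weak}.

Let $v_\ell$ be a space-time mollification of $v$ at the scale $\ell R$, with $\ell<1/4$. Its values on $\Omega_R$ are integrals as in \eqref{weak}, with $\|\xi_0\|_{C^2}\lesssim\ell^{-6}$. By \eqref{vL2}, $\|v-v_\ell\|_{L^2(\Omega_R)}\lesssim\ell R^{1-\mu}$. Taking $\ell=R^{-\delta/7}$, we get
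\[
\|v\|_{L^2(\Omega_R)}\lesssim R^{1-\mu}\big(\ell^{-6}R^{-\delta}+\ell\big)\lesssim R^{1-\mu-\delta/7}.
\]
Summing over dyadic $R$ gives $\int_t^\infty\|vD\phi'\|_{L^2}\,dt'\lesssim t^{-\mu-\delta/7}$.

Where $t-r\ge t^{1/2}$, we have $|\pa u|\lesssim t^{-1-\delta/2}$ by \eqref{free} and \eqref{asym}. Elsewhere $w$ and $\pa w$ are $O(\tau^{-K})$ for every $K$. So \eqref{identity} gives
\[
|\cE'|\lesssim t^{-1-\delta/2}\cE+\|vD\phi'\|_{L^2}+t^{-K}.
\]
Integrating from infinity proves the lemma.
\end{proof}

By Lemma \ref{lemgain} and \eqref{vL2}, the function $y(t)=\cE(t)+t^{1/2}\|\pa v(t)\|_{L^2}$ decays faster than any power of $t$. On the other hand,
\[
|\pa u|\lesssim t^{-1},\qquad \|vD\phi'\|_{L^2}\lesssim t^{-1/2}\|\pa v\|_{L^2},\qquad \|\Box v\|_{L^2}\lesssim t^{-3/2}\cE .
\]
Hence $|y'|\le Cy/t$, and $y(t)\le(t'/t)^Cy(t')$ for $t'\ge t$. Letting $t'\to\infty$ gives $v=w=0$. This completes the proof of Theorem \ref{thmB}.

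\begin{proof}[Proof of Corollary \ref{corC}]
A solution determines its scattering data. Indeed, $2|a(p)|$ is the upper limit of $\rho^{3/2}|\phi|$ along the ray. This determines $u_C$. Then Lemma \ref{lemR}(2) determines $u_+$, hence $\Theta$, and hence $a$. Injectivity follows from Theorem \ref{thmB}(2) and uniqueness for the Cauchy problem. The statement about the range is Theorem \ref{thmB}(3) with $\mathcal U'=\mathcal U$.

The reflection $t\mapsto-t$ only changes the sign of $H^{0i}$, and scattering data at $t=-\infty$ are defined by this reflection. The last statement follows by applying Theorem \ref{thmB} to the reflected system and then Theorem \ref{thmA} to the original one.
\end{proof}

\subsection{The radiation field}
For a smooth function $G(q,\omega)$, consider the superposition of plane waves
\[
u_G(t,x)=\frac1{2\pi}\int_{\mathbb S^2}G(x\cdot\omega-t,\omega)\,d\omega .
\]

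\begin{proof}[Proof of Corollary \ref{corF}]
Let $G=\pa_qF$. Each $Zu_G$ is of the form $u_{G'}$, where $G'$ obeys the same bounds as $G$. This is immediate for translations, rotations and scaling. For boosts, write $t\omega_i-x_i=-q\omega_i-\nabla^{\mathbb S^2}_i(x\cdot\omega)$ with $q=x\cdot\omega-t$, and integrate by parts on the sphere. Using $q$ as a variable of integration, we find
\begin{equation}\label{uG}
|Z^Iu_G|\lesssim\frac1r\int_{-t-r}^{r-t}\jb q^{-2+\alpha}dq .
\end{equation}
At $t=0$ we have $\jb x^{|J|}|\pa^Ju_G|\lesssim\sum_{|I|\le|J|}|Z^Iu_G|$. Hence $u_G\in\cW^\gamma$ whenever $0<\gamma<1$ and $\gamma\le2-\alpha$.

The same change of variable and dominated convergence give $r\pa_tu_G(r-q,r\omega)\to-G(q,\omega)$. The first claim now follows from Theorem \ref{thmB} with $u_+=u_G$.

Let $\alpha<1$. Then in the same way $ru_G(r-q,r\omega)\to F(q,\omega)-F(-\infty,\omega)$, while $ru_C\to A(\omega)$. By \eqref{uG}, $|Z^Iu_G|\lesssim\tau^{-1}\jb{t-r}^{-1+\alpha}$ for $t\ge r$, so $u_G\in\cT^{-2+\alpha}$. Choose $\gamma>1-\alpha$. Lemma \ref{lemphase} with $u'=0$ gives $\theta[u_G]=\rho+\vartheta(p)+\cT^{-1+\alpha}$. The second claim follows from Theorem \ref{thmB}, applied to $(e^{-i\vartheta}a,u_G)$ with $\delta=1-\alpha$.
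\end{proof}

\begin{proof}[Proof of Proposition \ref{propE}]
Let $G=-\omega_1\ln\jb q$, and let $u_+=\eps u_G$ with $\eps>0$. We compute
\[
u_G(0,x)=0,\qquad \pa_tu_G(0,x)=\frac{2x_1}{r^2}\Big(1-\frac{\arctan r}r\Big)\in S^{-1},
\]
so $u_+\in\cW^0$. The function
\[
\pa_1u_G=\frac1{2\pi}\int_{\mathbb S^2}\omega_1^2\,\frac{t-x\cdot\omega}{1+(t-x\cdot\omega)^2}\,d\omega
\]
is bounded. For $r\le t$ the integrand is nonnegative, and if also $t\ge1$, the hemisphere $x\cdot\omega\le0$ contributes at least $c/t$. Thus, for large $t$, the function $\pa_1u$ is bounded and $\pa_1u\ge c\eps/(2t)$ on $\{r\le t\}$. The Klein-Gordon equation gives the momentum identity
\[
\frac d{dt}\int\pa_t\phi\,\pa_1\phi\,dx=-\frac12\int\pa_1u\,\phi^2\,dx .
\]
By the decay assumed for $\phi$, the momentum is bounded and $\int_{r\ge t}\phi^2dx=O(t^{-2})$. Integrating the identity in $t$ proves the proposition.
\end{proof}

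\begin{thebibliography}{99}

\bibitem{B} V.~Borges, \emph{Modified scattering and asymptotic completeness for a massive Dirac-wave system in dimension three}, arXiv:2611.18854.

\bibitem{C} X.~Chen, \emph{Asymptotics and scattering for massive Maxwell-Klein-Gordon equations}, arXiv:2309.15834.

\bibitem{CL} X.~Chen and H.~Lindblad, \emph{Asymptotics and scattering for wave Klein-Gordon systems}, arXiv:2301.07083.

\bibitem{DMWY} W.~Dai, H.~Mei, D.~Wei and S.~Yang, \emph{The Maxwell-Klein-Gordon equation with scattering data}, arXiv:2302.08732.

\bibitem{FST} M.~Flato, J.~Simon and E.~Taflin, \emph{On global solutions of the Maxwell-Dirac equations}, Comm. Math. Phys. 112 (1987).

\bibitem{GV1} J.~Ginibre and G.~Velo, \emph{Long range scattering and modified wave operators for the Wave-Schr\"odinger system III}, arXiv:math/0503551.

\bibitem{GV2} J.~Ginibre and G.~Velo, \emph{Uniqueness at infinity in time for the Maxwell-Schr\"odinger system with arbitrarily large asymptotic data}, arXiv:0707.1406.

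\bibitem{H76} L.~H\"ormander, \emph{The existence of wave operators in scattering theory}, Math. Z. 146 (1976).

\bibitem{H97} L.~H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.

\bibitem{IT} M.~Ifrim and D.~Tataru, \emph{Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity 28 (2015).

\bibitem{IP} A.~D.~Ionescu and B.~Pausader, \emph{On the global regularity for a wave-Klein-Gordon coupled system}, Acta Math. Sin. (Engl. Ser.) 35 (2019).

\bibitem{K} S.~Klainerman, \emph{Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. 38 (1985).

\bibitem{LM1} P.~G.~LeFloch and Y.~Ma, \emph{The global nonlinear stability of Minkowski space for self-gravitating massive fields. The wave-Klein-Gordon model}, Comm. Math. Phys. 346 (2016).

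\bibitem{LM2} P.~G.~LeFloch and Y.~Ma, \emph{Nonlinear stability of self-gravitating massive fields. A wave-Klein-Gordon model}, arXiv:2212.07463.

\bibitem{LS} H.~Lindblad and V.~Schlue, \emph{Scattering from infinity for semilinear wave equations satisfying the null condition or the weak null condition}, J. Hyperbolic Differ. Equ. 20 (2023).

\bibitem{MWZ} Y.~Ma, X.~Wu and W.~Zhang, \emph{Gravitational radiation coupled to a real massive scalar field: single-direction observability}, arXiv:2610.33928.

\bibitem{O} Z.~Ouyang, \emph{Modified wave operators for the Wave-Klein-Gordon system}, arXiv:2010.04882.

\bibitem{S} D.~Shen, \emph{Global stability of Minkowski spacetime with minimal decay}, arXiv:2310.07483.

\bibitem{slow} \emph{Stability of Minkowski spacetime in wave coordinates with arbitrarily slow decay}, preprint, arXiv:2612.50780.

\bibitem{W} Q.~Wang, \emph{An intrinsic hyperboloid approach for Einstein Klein-Gordon equations}, J. Differential Geom. 115 (2020).

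\end{thebibliography}

\end{document}
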